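\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Fast escaping Fatou components]{Fast escaping Fatou components without distortion estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function. Rippon and Stallard proved that if a Fatou component meets the level $A_R^L(f)$ of the fast escaping set, then its closure lies in $A_R^{L-1}(f)$, and even in $A_R^L(f)$ when the component is simply connected. We give a short, self-contained proof in which both statements come from a single application of Montel's theorem. It uses no distortion estimates, no convexity property of the maximum modulus and no results about multiply connected Fatou components.
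\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$. The largest open set in which the iterates form a normal family is the {\it Fatou set} $F(f)$, its components are the {\it Fatou components}, and $J(f)=\C\setminus F(f)$ is the {\it Julia set}; see~\cite{wB93} for background.

The study of the {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
goes back to Eremenko~\cite{E} and is surveyed in~\cite{BR}. Much of what is known about it comes from the {\it fast escaping set} $A(f)$ of Bergweiler and Hinkkanen~\cite{BH}, which Rippon and Stallard~\cite{RS} expressed as a union of closed sets in the following way. Write $M(r)=\max_{|z|=r}|f(z)|$, and write $M^n$ for the $n$th iterate of $M$.

\begin{definition}
Suppose that $R>0$ and that $M(r)>r$ for all $r\ge R$. The {\it levels} of the fast escaping set are the sets
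\[
A_R^L(f)=\{z: |f^n(z)|\ge M^{n+L}(R)\text{ for all } n\in\N \text{ with } n+L\ge0\},
\]
where $L\in\Z$, and $A(f)$ is their union.
\end{definition}

The key result of~\cite{RS}, Theorem~1.2 of that paper, describes how a Fatou component can lie relative to these levels.

\begin{theorem}[Rippon and Stallard]\label{main}
Suppose that $f$ is a transcendental entire function and that $M(r)>r$ for all $r\ge R$, where $R>0$. Let $L\in\Z$ and let $U$ be a Fatou component with $U\cap A_R^L(f)\ne\emptyset$. Then
\begin{itemize}
\item[(a)] $\overline U\subset A_R^{L-1}(f)$;
\item[(b)] $\overline U\subset A_R^{L}(f)$, provided that $U$ is simply connected.
\end{itemize}
\end{theorem}

In particular, $A(f)$ contains the closure of every Fatou component that it meets. The theorem is applied in~\cite{RS} to the components of $A(f)\cap J(f)$ and to spiders' webs, and it is shown there that the conclusion of part~(b) can fail for multiply connected $U$. A non-autonomous version of part~(a) has recently been studied by Huang and Yao~\cite{HY}.

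The proof in~\cite{RS} compares the orbits of two points $z_0,z_1\in U$ by means of three quoted results. Two of them are the distortion estimates
\[
|f^n(z_0)|\le |f^n(z_1)|^C \quad\text{and}\quad |f^n(z_0)|\le C|f^n(z_1)|,\quad\text{for large } n,
\]
used for parts (a) and (b) respectively; see Baker~\cite{iB88} and~\cite[Lemma~7]{wB93}. The third is the inequality $M(r^c)\ge M(r)^c$, for $c>1$ and large $r$, which is derived from Hadamard's three circles theorem in~\cite[Lemma~2.2]{RS09}. The first distortion estimate follows from a bound for the hyperbolic metric of a twice punctured plane or, more quickly, from Harnack's inequality. The second takes more work. Its usual proof requires a sharper bound for the hyperbolic metric in the components that contain the {\it images} $f^n(U)$. This is available once those components are known to be simply connected, a fact which is in turn deduced from Baker's theorem on multiply connected Fatou components~\cite{iB84}.

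The proof given here needs none of these results. In Section~2 we use the maximum principle to show that an escaping orbit which falls behind $M^n(R)$ becomes negligible in comparison with it. In Section~3 we deduce the following from Montel's theorem.

\begin{theorem}\label{cover}
Let $f$ and $R$ be as in Theorem~\ref{main}, let $a\in J(f)$, and let $K\le L$ be integers. If a Fatou component $U$ meets $A_R^L(f)$ but is not contained in $A_R^K(f)$, then, for all large $n$,
\begin{equation}\label{ann}
f^n(U)\supset\{w: M^{n+K}(R)\le |w-a|\le M^{n+L}(R)\}.
\end{equation}
\end{theorem}

In Section~4 we read off both parts of Theorem~\ref{main}. For $K=L-1$, consecutive annuli in~\eqref{ann} touch, which leaves no room for the Julia set near~$\infty$. For $K=L$ the annuli are circles, and a branch of $\log(f^n-a)$ shows that a bounded simply connected $U$ cannot cover one of them. The unbounded case is easier still. Simple connectivity is used only for $U$ itself, never for its images.

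{\it Remark.} The idea that different rates of escape force the covering of annuli is not new. The closest earlier work is that of Bergweiler, Rippon and Stallard~\cite[Theorems~1.1 and~1.2]{BRS}. Strengthening a result of Zheng~\cite{Z}, they show that points of a multiply connected Fatou component escape at different rates, and deduce that its images contain large annuli. Their covering results rest on the hyperbolic metric; see also~\cite{RS11}, and see Sixsmith~\cite{S13} for the connection with the levels. Normalising two omitted values to be $0$ and $1$ is a classical device, and Lemma~\ref{behind} below is a weak substitute for the convexity argument in~\cite{RS}. The contribution of this note is the observation that a qualitative covering statement, with no hypothesis on connectivity, gives the whole of Theorem~\ref{main} directly.

\section{Basic properties of the levels}

From now on $f$ and $R$ are as in Theorem~\ref{main}, and we put
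\[
r_n=M^n(R),\quad\text{for } n\ge0.
\]
This sequence is increasing, and it tends to $\infty$ because $M$ is continuous and has no fixed point in $[R,\infty)$. So each level is a closed subset of $I(f)$.

We need just two facts from complex dynamics, both of them standard~\cite{wB93}: $F(f)$ is completely invariant, and $J(f)$ is unbounded. (The latter follows from Picard's theorem, since $J(f)$ is infinite and completely invariant.) We also use Montel's theorem that the analytic functions in a domain which omit $0$ and $1$ form a normal family.

A locally uniform limit of analytic functions in a domain is either analytic or identically $\infty$. Hence:
\begin{equation}\label{normal}
\begin{minipage}{0.82\textwidth}
if a normal sequence of analytic functions in a domain tends to $\infty$ at one point, then it tends to $\infty$ at every point.
\end{minipage}
\end{equation}
In particular, a Fatou component that meets $I(f)$ is contained in $I(f)$.

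The only estimate that we require is the following.

\begin{lemma}\label{behind}
If $K\in\Z$ and $z\in I(f)\setminus A_R^K(f)$, then
\[
t_n=\frac{|f^n(z)|}{r_{n+K}}\to0 \quad\text{as } n\to\infty.
\]
\end{lemma}

\begin{proof}
Since $z\notin A_R^K(f)$, we have $t_n<1$ for some $n$. The same then holds for all larger $n$, because $|w|<r$ implies that $|f(w)|<M(r)$.

As $f$ is transcendental, $M(r)/r^2\ge M(1)$ for all large $r$. For such $r$, the maximum principle, applied to $f(w)/w^2$ in the annulus $1\le|w|\le r$, gives
\[
\frac{|f(w)|}{M(r)}\le\left(\frac{|w|}{r}\right)^2,\quad\text{for } 1\le |w|\le r.
\]
For large $n$ we may take $w=f^n(z)$ and $r=r_{n+K}$, and we obtain $t_{n+1}\le t_n^2$. Since $t_n<1$, it follows that $t_n\to0$.
\end{proof}

\section{Annuli in the images of a Fatou component}

In this section we prove the covering property.

\begin{proof}[Proof of Theorem~\ref{cover}]
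Take $z_0\in U\cap A_R^L(f)$ and $z_1\in U\setminus A_R^K(f)$. Then $z_0\in I(f)$, and so $z_1\in I(f)$. If the conclusion is false, then for infinitely many $n$ there is a point $w_n\notin f^n(U)$ with
\[
r_{n+K}\le|w_n-a|\le r_{n+L}.
\]
For these $n$, put
\[
g_n(z)=\frac{w_n-a}{f^n(z)-a},\quad\text{for } z\in U.
\]
Since $f^n(U)\subset F(f)$ and $a\in J(f)$, the functions $g_n$ are analytic. They omit $0$ and~$1$, so they form a normal family by Montel's theorem. By Lemma~\ref{behind},
\[
|g_n(z_1)|\ge\frac{r_{n+K}}{|f^n(z_1)|+|a|}\to\infty.
\]
On the other hand, $|f^n(z_0)|\ge r_{n+L}$, so for large $n$
\[
|g_n(z_0)|\le\frac{r_{n+L}}{r_{n+L}-|a|}\le 2.
\]
This contradicts~\eqref{normal}.
\end{proof}

\section{Fatou components and the levels of $A(f)$}

We now deduce the theorem of Rippon and Stallard.

\begin{proof}[Proof of Theorem~\ref{main}]
The levels are closed, so it is enough to prove the two inclusions with $U$ in place of $\overline U$. Fix $a\in J(f)$.

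{\it (a)} Suppose that $U\not\subset A_R^{L-1}(f)$. By Theorem~\ref{cover} with $K=L-1$, there exists $N$ such that
\[
F(f)\supset\bigcup_{n\ge N}\{w: r_{n+L-1}\le|w-a|\le r_{n+L}\}=\{w:|w-a|\ge r_{N+L-1}\}.
\]
This is impossible, since $J(f)$ is unbounded.

{\it (b)} Suppose that $U$ is simply connected and that $U\not\subset A_R^{L}(f)$. By Theorem~\ref{cover} with $K=L$, we have, for all large $n$,
\begin{equation}\label{circle}
C_n=\{w:|w-a|=r_{n+L}\}\subset f^n(U)\subset F(f).
\end{equation}

If $U$ is unbounded, then it meets $C_n$ for all large $n$. Being a component of $F(f)$, it then contains $C_n$. But $C_n$ winds around the point $a\notin U$, which contradicts simple connectivity.

If $U$ is bounded, fix $n$ satisfying~\eqref{circle} and consider the non-empty compact set
\[
E=\{z\in\overline U: f^n(z)\in C_n\}.
\]
By complete invariance, $E\subset \overline U\cap F(f)=U$. Since $U$ is simply connected and $a\notin f^n(U)$, there is an analytic branch $h$ of $\log(f^n-a)$ in $U$, and
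\[
E=\{z\in U:\re h(z)=\log r_{n+L}\}.
\]
Choose $\zeta\in E$ to maximise $\im h$ on $E$. As $h$ is not constant, $h(U)$ is open, so $h(\zeta')=h(\zeta)+i\eps$ for some $\zeta'\in U$ and $\eps>0$. Then $\zeta'\in E$ and $\im h(\zeta')>\im h(\zeta)$, which is a contradiction.
\end{proof}

{\it Remark.} Both cases in part~(b) have to be considered. Bounded simply connected Fatou components in $A(f)$ were constructed by Bergweiler~\cite{wB11} and Sixsmith~\cite{S12}, and unbounded ones by Evdoridou, Gl\"ucksam and Pardo-Sim\'on~\cite{EGP}.

\end{document}
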